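\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\supp}{supp}

\title{Almost greedy bases, spreading models and duality}
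\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B20, 46B06}
\keywords{Thresholding greedy algorithm, almost greedy bases, quasi-greedy bases, spreading models, duality}

\begin{document}

\begin{abstract}
We prove that a Banach space with a shrinking basis has an almost greedy Schauder basis whenever it has a complemented spreading model other than $c_0$. We characterize the spaces having an almost greedy Schauder basis with fundamental function $m$ and, among superreflexive spaces of type $2$, those having one with fundamental function $\sqrt m$. We also construct a reflexive space with an almost greedy basis whose dual has no quasi-greedy Markushevich basis.
\end{abstract}

\maketitle

\section{Introduction and background}
The Thresholding Greedy Algorithm (TGA) of Konyagin and Temlyakov \cite{KT} approximates a vector by keeping the terms of its expansion that have the largest coefficients. A basis is quasi-greedy if the TGA always converges. It is almost greedy if the TGA performs, up to a constant, as well as any coordinate projection with the same number of terms \cite{DKKT}. Neither notion depends on an ordering, and since \cite{Wo} both have been studied for Markushevich bases. Recently, Berasategui \cite{Be} showed that the dual of a quasi-greedy Markushevich basis spans a norming subspace, as the dual of a Schauder basis does. That result, like the duality theorems of \cite{DKKT}, is about a given basis. Here we consider the underlying questions about spaces: which Banach spaces have bases of these types, and is this property inherited by the dual space?

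For basic sequences, existence is well understood. Dilworth, Kalton and Kutzarova \cite{DKK} used spreading models to describe the spaces that contain an almost greedy basic sequence, and every infinite-dimensional Banach space is now known to contain a quasi-greedy one \cite{El}. Much less is known about bases of the whole space. On the negative side, $c_0$ is the only $\mathcal L_\infty$-space with a quasi-greedy basis \cite{DKK}. On the positive side, the main result is also from \cite{DKK}: a space with a Schauder basis has an almost greedy basis if it has a complemented subspace of finite cotype with a symmetric basis. The method behind this theorem, known as the DKK method, has been extended several times \cite{AADK,AABeW,AAB}. These extensions still start from an infinite-dimensional complemented subspace with a subsymmetric basis. Such a subspace need not exist, as the greedy basis of Tsirelson's space shows, and it never exists in a hereditarily indecomposable space.

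Our first goal is to replace this hypothesis with an asymptotic one. Theorem~\ref{thm:main} only asks for a sequence whose finite sections, taken far enough out, look like those of a subsymmetric space other than $c_0$ and are complemented by a common sequence of functionals. Those functionals must lie in the norming subspace spanned by the dual of a Schauder basis, which is no restriction for shrinking bases. The resulting basis is almost greedy, and its TGA is optimal up to a factor that grows as slowly as we wish. The theorem applies to all asymptotic $\ell_p$ spaces with $p<\infty$, to all weak Hilbert spaces with a Schauder basis, and to the space of Gowers and Maurey.

Our second goal is to obtain conditions that are both necessary and sufficient. Theorem~\ref{thm:l1} characterizes the Banach spaces that have an almost greedy Schauder basis with fundamental function $m$. For a space with a shrinking basis, the condition is that its dual has a $c_0$ spreading model. This also settles the existence of almost greedy Schauder bases in spaces with the Dunford--Pettis property. Theorem~\ref{thm:l2} shows that a superreflexive space of type $2$ with a Schauder basis has an almost greedy basis with fundamental function $\sqrt m$ exactly when it has an $\ell_2$ spreading model. In both settings, a quasi-greedy Markushevich basis with the right growth can be traded for an almost greedy Schauder basis. This is a positive result, at the level of spaces, related to the reordering problem \cite[Problem 14]{AAT}.

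Finally, we turn to duality. In a reflexive space, the dual of a Schauder or unconditional basis is a basis of the same kind, and the same holds for almost greedy bases if the space has nontrivial type \cite{DKKT}. Theorem~\ref{thm:dual} gives a reflexive space with an almost greedy basis whose dual space has no quasi-greedy basis at all.

Our construction uses the substitution of block averages on which the DKK method rests, together with Zippin's argument for extending block bases \cite{Zi}. The link between Schreier unconditionality \cite{Od} and quasi-greediness already appears in \cite{DKK} for basic sequences. The additional step is to build the basis in finite stages, each absorbing the vectors displaced by the previous one, so that no infinite-dimensional projection is needed.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} contains the existence theorem and the characterizations, and Section~\ref{sec:dual} deals with duality.

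\section{General setting and notation}\label{sec:notation}
All spaces are real, and $\XX$ is an infinite-dimensional Banach space. We write $\langle\cdot\rangle$ for linear spans and $g\otimes x$ for the operator $f\mapsto g(f)x$. The symbols $\lesssim$ and $\approx$ denote inequalities up to constants, and the value of $C$ may change from line to line. A finite set $A\subset\NN$ is a \emph{Schreier set} if it is empty or $|A|\le\min A$.

\subsection{Greedy-like properties}
By a \emph{basis} we mean a Markushevich basis $\XB=(x_n)$ such that $\XB$ and its dual system $\XB^*=(x_n^*)$ are bounded. Thus $x_n^*(f)\to0$ for every $f\in\XX$. For a finite set $A$, put
\[
P_A=\sum_{n\in A}x_n^*\otimes x_n\qquad\text{and}\qquad \Ind_A=\sum_{n\in A}x_n.
\]
We call $A$ a \emph{greedy set} of $f$ if $|x_n^*(f)|\ge|x_k^*(f)|$ for all $n\in A$ and $k\notin A$. The basis is
\begin{itemize}
\item \emph{quasi-greedy} if $\norm{P_Af}\lesssim\norm f$ for all greedy sets $A$ of $f$;
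\item \emph{almost greedy} if $\norm{f-P_Af}\lesssim\norm{f-P_Bf}$ whenever $A$ is a greedy set of $f$ and $|B|\le|A|$;
\item \emph{democratic} if $\norm{\Ind_B}\lesssim\norm{\Ind_A}$ whenever $|B|\le|A|$.
\end{itemize}
It has \emph{fundamental function} $\varphi$ if $\norm{\Ind_A}\approx\varphi(|A|)$.

We use two results from \cite{DKKT} (see \cite{AABW} for Markushevich bases). First, a basis is almost greedy if and only if it is quasi-greedy and democratic. Second, every quasi-greedy basis satisfies
\begin{equation}\label{eq:trunc}
\min_{n\in A}|x_n^*(f)|\,\norm{\Ind_A}\le C\norm f
\end{equation}
for all $f\in\XX$ and all finite nonempty $A$. Indeed, \cite[Lemma 2.2]{DKKT} covers the greedy set $G$ of all indices at which $|x_n^*(f)|$ is at least this minimum, and $A$ is a greedy set of $\Ind_G$.

\subsection{Subsymmetric spaces}
The letter $\Sy$ denotes a Banach sequence space whose unit vectors $(s_n)$ form a normalized $1$-unconditional basis that is $1$-equivalent to its subsequences. We put $\varphi(m)=\norm{s_1+\dots+s_m}_\Sy$. This function is nondecreasing and subadditive, so $\varphi(m)\le m$ and
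\begin{equation}\label{eq:ratio}
\frac{\varphi(m')}{m'}\le 2\frac{\varphi(m)}{m}\qquad (m\le m').
\end{equation}
The averaging projection associated with any family of successive intervals has norm at most $2$ on $\Sy$ \cite[Proposition 3.a.4]{LT1}. In particular,
\begin{equation}\label{eq:l1}
\norm a_1\le 2\frac{m}{\varphi(m)}\norm a_\Sy\qquad\text{if }|\supp(a)|\le m.
\end{equation}
Hence, up to equivalence of norms, $\Sy=\ell_1$ unless $\varphi(m)/m\to0$. Also, $\Sy=c_0$ unless $\varphi(m)\to\infty$.

\subsection{Spreading models}
We say that $\XX$ has an \emph{$\Sy$ spreading model} if it contains a sequence $(e_n)$ such that $\norm{\sum_{n\in A}a_ne_n}\approx\norm{\sum_{n\in A}a_ns_n}_\Sy$, uniformly over Schreier sets $A$. By \cite{BS}, every seminormalized weakly null sequence has a subsequence of this kind for some $\Sy$. The following is the complemented version of this notion.

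\begin{definition}\label{def:pair}
Let $(e_n,e_n^*)$ be a sequence in $\XX\times\XX^*$. A finite set $A$ is \emph{$K$-good} for it if, for all scalars $(a_n)$ and all $f\in\XX$,
\begin{equation}\label{eq:good}
\Big\Vert\sum_{n\in A}a_ne_n\Big\Vert\le K\Big\Vert\sum_{n\in A}a_ns_n\Big\Vert_\Sy
\quad\text{and}\quad
\Big\Vert\sum_{n\in A}e_n^*(f)s_n\Big\Vert_\Sy\le K\norm f.
\end{equation}
The sequence is an \emph{$\Sy$-pair} if $e_n^*(e_n)=1$ for all $n$ and there is $K$ such that every Schreier set is $K$-good. We then call $\Sy$ a \emph{complemented spreading model} of $\XX$.
\end{definition}

The second inequality in \eqref{eq:good} is equivalent to $\norm{\sum_{n\in A}a_ne_n^*}\le K\norm{(a_n)_{n\in A}}_{\Sy^*}$. The two inequalities together give $\norm{\sum_{n\in A}e_n^*\otimes e_n}\le K^2$. Their validity on Schreier sets is preserved, with a new constant, by passing to subsequences, by multiplying by bounded scalars, and by absolutely summable perturbations. If $\varphi\to\infty$, the second inequality forces $(e_n^*)$ to be weak$^*$ null. If $\varphi(m)/m\to0$, the first forces $(e_n)$ to be weakly null.

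\section{Main results}\label{sec:main}
We begin with a criterion for almost greediness. It shows that a Schauder basis need not be controlled on a short initial segment, because the TGA will have selected everything of importance there.

\begin{lemma}\label{lem:criterion}
Let $\XB$ be a Schauder basis with basis constant $K_b$, and let $K\ge1$. Suppose that for every finite nonempty set $A$ there is an integer $0\le r\le\varphi(|A|)/2$ such that $\{n\in A:n>r\}$ is the union of two disjoint sets that are $K$-good for $(x_n,x_n^*)$. Then $\XB$ is almost greedy with fundamental function $\varphi$. Moreover, $\norm{P_A}\le K^2(r+2)$ for $A$ and $r$ as above.
\end{lemma}
\begin{proof}
For a singleton we have $r=0$, so $\norm{x_n},\norm{x_n^*}\le K$ for all $n$. Now let $|A|=m$. The hypothesis gives the bound for $\norm{P_A}$, and also $\norm{\Ind_A}\le 3K\varphi(m)$.

Since $r\le m/2$, one of the two good sets has at least $m/4$ elements. As $\varphi(m)\le4\varphi(\lceil m/4\rceil)$, we get
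\begin{equation}\label{eq:weak}
\min_{n\in A}|x_n^*(f)|\,\varphi(m)\le 4K\norm f\qquad (f\in\XX).
\end{equation}
Taking $f=\Ind_A$, we see that $\XB$ is democratic with fundamental function $\varphi$.

Suppose that $A$ is a greedy set of $f$, and let $B=\{1,\dots,r\}$. By \eqref{eq:weak}, the coefficients of $f$ outside $A$ have modulus at most $4K\norm f/\varphi(m)$. Hence $\norm{P_{B\setminus A}f}\le2K^2\norm f$. Since $P_A=P_B-P_{B\setminus A}+P_{A\setminus B}$, it follows that $\norm{P_Af}\le(K_b+4K^2)\norm f$. So $\XB$ is quasi-greedy.
\end{proof}

Next, we put an $\Sy$-pair in block position.

\begin{lemma}\label{lem:block}
Let $\BB=(b_i)$ be a Schauder basis of $\XX$, and let $\Sy\ne c_0$. Suppose that there is an $\Sy$-pair whose functionals lie in $\overline{\langle\BB^*\rangle}$. Then there are an $\Sy$-pair $(e_n,e_n^*)$ and a partition of $\NN$ into successive intervals $I_n$, with $|I_n|\ge2$, such that
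\[
e_n\in\langle b_i:i\in I_n\rangle\qquad\text{and}\qquad e_n^*\in\langle b_i^*:i\in I_n\rangle.
\]
\end{lemma}
\begin{proof}
Let $(y_n,y_n^*)$ be the given pair. The functionals are weak$^*$ null and, if $\Sy\ne\ell_1$, the vectors are weakly null. By a gliding hump argument, we can pass to a subsequence and choose the intervals so that the following holds, where $P_{I_n}$ refers to $\BB$. The series $\sum_n\norm{y_n^*-y_n^*P_{I_n}}$ converges, $\lambda_n:=y_n^*(P_{I_n}y_n)\ge1/2$, and, if $\Sy\neq\ell_1$, the series $\sum_n\norm{y_n-P_{I_n}y_n}$ converges as well.

Put $e_n=P_{I_n}y_n$ and $e_n^*=\lambda_n^{-1}y_n^*P_{I_n}$. This is an $\Sy$-pair. Note that for $\Sy=\ell_1$ the first inequality in \eqref{eq:good} only requires $(e_n)$ to be bounded.
\end{proof}

We can now prove the existence theorem. If $\BB$ is shrinking, and in particular if $\XX$ is reflexive, its hypothesis just says that $\Sy$ is a complemented spreading model of $\XX$.

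\begin{theorem}\label{thm:main}
Let $\XX$ have a Schauder basis $\BB$, and let $\Sy\ne c_0$. Suppose that there is an $\Sy$-pair whose functionals lie in $\overline{\langle\BB^*\rangle}$. Then, for every nondecreasing unbounded $\psi:\NN\to[1,\infty)$, the space $\XX$ has a Schauder basis $\XB$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\XB$ is almost greedy with fundamental function $\varphi$.
\item $(x_n,x_n^*)$ is an $\Sy$-pair.
\item For all $f\in\XX$ and all nonempty greedy sets $A$ of $f$,
\[
\norm{f-P_Af}\lesssim\psi(|A|)\inf\{\norm{f-g}:g\in\langle\XB\rangle,\ |\supp(g)|\le|A|\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $(e_n,e_n^*)$ and $(I_n)$ from Lemma~\ref{lem:block}, and let $K$ be the constant of the pair. Because of the supports, the pair is biorthogonal. In Steps 1 to 4, $C$ depends only on $K$ and on the basis constant of $\BB$.

Put $F_n=\langle b_i:i\in I_n\rangle$ and $H_n=F_n\cap\ker e_n^*$. Two distinct hyperplanes of a finite-dimensional space are isomorphic with an absolute constant, since each of them is the direct sum of their intersection and a line, with projections of norm at most $2$. Comparing $H_n$ with the span of all but one of the $b_i$, $i\in I_n$, we see that $H_n$ has a basis with constant at most $C$.

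\smallskip
\noindent\emph{Step 1. The stages.} We choose inductively
\begin{itemize}
\item integers $0=N_0<N_1<\cdots$;
\item Schreier intervals $\sigma_k\subset(N_{k-1},N_k]$;
\item successive intervals of indices $J_k$ that partition $\NN$;
\item for each $k$, a partition of $\sigma_k$ into successive intervals $\tau_j$, $j\in J_k$.
\end{itemize}
Write $t_j=|\tau_j|$. To these data we associate
\begin{gather*}
u_j=\frac1{\varphi(t_j)}\sum_{n\in\tau_j}e_n,\qquad u_j^*=\frac{\varphi(t_j)}{t_j}\sum_{n\in\tau_j}e_n^*,\\
G_k=\sum_{N_{k-1}<n\le N_k}F_n,\qquad W_k=G_k\cap\bigcap_{n\in\sigma_k}\ker e_n^*,\\
V_k=\langle u_j:j\in J_k\rangle\oplus W_k.
\end{gather*}
Start with $N_1=1$ and $\sigma_1=J_1=\emptyset$. Once stage $k$ is complete, let $J_{k+1}$ consist of the next $\dim V_k$ indices; note that $\dim V_k\ge1$. For $j\in J_{k+1}$ in increasing order, choose $t_j\ge1$ so that
\begin{equation}\label{eq:growth}
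\min\{\varphi(t_j),\psi(t_j)\}\ge2\sum_{i<j}t_i.
\end{equation}
This is possible because $\varphi$ and $\psi$ are unbounded, and it implies that $(t_j)$ is increasing. Finally, let $\sigma_{k+1}$ be a Schreier interval of length $\sum_{j\in J_{k+1}}t_j$ lying beyond $N_k$. Divide it into intervals of lengths $t_j$, and put $N_{k+1}=\max\sigma_{k+1}$.

\smallskip
\noindent\emph{Step 2. A finite-dimensional decomposition.} Since $\sigma_k$ is $K$-good, we have $\norm{u_j}\le K$ and, by \eqref{eq:l1}, $\norm{u_j^*}\le2K$. Also, $u_j^*(u_j)=1$. The operator
\[
\Pi_j=\sum_{n\in\tau_j}e_n^*\otimes e_n-u_j^*\otimes u_j
\]
is a projection onto $D_j:=\langle e_n:n\in\tau_j\rangle\cap\ker u_j^*$. For $J\subset J_k$, the operator $\sum_{j\in J}u_j^*\otimes u_j$ factors through an averaging projection of $\Sy$ by way of the two maps in \eqref{eq:good}. Thus
\begin{equation}\label{eq:partial}
\Big\Vert\sum_{j\in J}u_j^*\otimes u_j\Big\Vert\le2K^2\qquad\text{and}\qquad\Big\Vert\sum_{j\in J}\Pi_j\Big\Vert\le3K^2 .
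\end{equation}

The space $W_k$ is a sum of successive spaces, each of the form $F_n$ or $H_n$, so it has a basis with constant at most $C$. By \eqref{eq:partial}, $(u_j)_{j\in J_k}$ has basis constant at most $2K^2$, and its span is $2K^2$-complemented in $V_k$ along $W_k$. Therefore $V_k$ has a normalized basis with constant at most $C$. We index this basis as $(h_j)_{j\in J_{k+1}}$.

Let $Q_k$ be the projection onto $G_k$ given by $\BB$. We have $G_k=V_k\oplus\bigoplus_{j\in J_k}D_j$, and
\[
R_k=Q_k-\sum_{j\in J_k}\Pi_j
\]
is a projection onto $V_k$ of norm at most $C$. For $j\in J_{k+1}$, let $h_j^*$ be the coefficient functional of $h_j$ composed with $R_k$. Then $\norm{h_j^*}\le C$.

The operators $h_j^*\otimes h_j$ and $\Pi_j$, $j\in\NN$, are projections, the product of any two distinct ones is zero, and their ranges span $\langle\BB\rangle$. For $j\in J_{k+1}$,
\[
\sum_{i\le j}(h_i^*\otimes h_i+\Pi_i)=\sum_{l\le k}Q_l-R_k+\sum_{i\in J_{k+1},\,i\le j}(h_i^*\otimes h_i+\Pi_i),
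\]
and the right-hand side has norm at most $C$. Hence the spaces
\[
M_j=\langle h_j\rangle\oplus D_j\qquad (j\in\NN)
\]
form a Schauder decomposition of $\XX$, with $\dim M_j=t_j$.

\smallskip
\noindent\emph{Step 3. The basis.} For $n\in\tau_j$, define
\begin{align*}
x_n&=\Pi_je_n+u_j^*(e_n)h_j=e_n+\frac{\varphi(t_j)}{t_j}(h_j-u_j),\\
x_n^*&=e_n^*\Pi_j+e_n^*(u_j)h_j^*=e_n^*+\frac1{\varphi(t_j)}(h_j^*-u_j^*).
\end{align*}
Then $x_n\in M_j$, and $x_n^*$ vanishes on $M_i$ for $i\ne j$. For $n,n'\in\tau_j$,
\[
x_n^*(x_{n'})=e_n^*(\Pi_je_{n'})+e_n^*(u_j)u_j^*(e_{n'})=\delta_{nn'}.
\]
So $(x_n)_{n\in\tau_j}$ is a basis of $M_j$, and $(x_n,x_n^*)_{n\in\bigcup_j\tau_j}$ is biorthogonal.

\smallskip
\noindent\emph{Step 4. Good sets.} We claim that
\begin{equation}\label{eq:claim}
A\subset\bigcup_{i\ge j}\tau_i\ \text{ and }\ |A|\le t_j\quad\Longrightarrow\quad A\text{ is $C$-good for }(x_n,x_n^*).
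\end{equation}
If $j\in J_k$, such a set satisfies $|A|\le|\sigma_k|\le\min\sigma_k\le\min A$, so it is $K$-good for $(e_n,e_n^*)$. It remains to estimate the perturbations. For $a$ supported in $A$, \eqref{eq:ratio} and \eqref{eq:l1} give
\[
\Big\Vert\sum_{n\in A}a_n(x_n-e_n)\Big\Vert\le C\frac{\varphi(t_j)}{t_j}\norm a_1\le 2C\norm a_\Sy.
\]
For $f\in\XX$, unconditionality gives
\[
\Big\Vert\sum_{n\in A}(x_n^*-e_n^*)(f)s_n\Big\Vert_\Sy\le\frac{C\norm f}{\varphi(t_j)}\,\varphi(|A|)\le C\norm f.
\]
This proves \eqref{eq:claim}.

In particular, the coordinate projections on subsets of a single $\tau_j$ are uniformly bounded. Together with Step 2, this shows that $\XB=(x_n)$, enumerated in increasing order, is a Schauder basis of $\XX$. By subsymmetry, the new enumeration does not affect which sets are good.

\smallskip
\noindent\emph{Step 5. Conclusion.} Let $|A|=m\geq 1$, let $j$ be the least index with $t_j\ge m$, and put $B=\bigcup_{i\le j-2}\tau_i$. This is an initial segment of the basis. If it is not empty, then $t_{j-1}<m$, and \eqref{eq:growth} gives
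\[
2|B|\le\min\{\varphi(m),\psi(m)\}.
\]
The set $A\setminus B$ is the union of $A\cap\tau_{j-1}$ (empty if $j=1$) and $A\cap\bigcup_{i\ge j}\tau_i$. Both are good by \eqref{eq:claim}. Thus Lemma~\ref{lem:criterion} gives (i), and also $\norm{P_A}\lesssim\psi(|A|)$.

If $A$ is a greedy set of $f$ and $D=\supp(g)$ has at most $|A|$ elements, then
\[
\norm{f-P_Af}\lesssim\norm{f-P_Df}=\norm{(I-P_D)(f-g)}\lesssim\psi(|A|)\norm{f-g}.
\]
This is (iii). Finally, consider a Schreier set for the new enumeration whose first element comes from $\tau_j$. It has at most $t_1+\dots+t_j\le t_{j+1}$ elements, so by \eqref{eq:claim} it is the union of two good sets. This gives (ii).
\end{proof}

\begin{remark}
By (ii), the hypothesis of Theorem~\ref{thm:main} is also necessary for its conclusion. The theorem contains the result of \cite{DKK} quoted in the introduction. Indeed, if $\Sy$ is complemented in $\XX$, then $\XX$ is isomorphic to $\XX\oplus\Sy$, and the natural basis of this sum contains an $\Sy$-pair.
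\end{remark}

The next corollary covers spaces with no subsymmetric basic sequence. Recall that a Schauder basis is \emph{asymptotic $\ell_p$} if there is $C$ such that, for each $m$, any $m$ successive normalized blocks supported far enough out are $C$-equivalent to the unit vector basis of $\ell_p^m$.

\begin{corollary}\label{cor:examples}
Each of the following spaces has an almost greedy Schauder basis with the indicated fundamental function.
\begin{enumerate}[\rm(i)]
\item Any space with an asymptotic $\ell_p$ basis, $1\le p<\infty$, with $m^{1/p}$.
\item Any weak Hilbert space with a Schauder basis, with $\sqrt m$.
\item The space of Gowers and Maurey \cite{GM}, with $m/\log_2(m+1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\BB$ be the given basis, normalized. In each case, a subsequence of $(b_n,b_n^*)$ satisfies the hypothesis of Theorem~\ref{thm:main}.

(i) Take a subsequence so sparse that the asymptotic $\ell_p$ estimates apply to its Schreier sets. The first inequality in \eqref{eq:good} is immediate. For the second, cut an interval projection of $f$ into $|A|$ successive blocks, each containing one of the selected indices, and apply the lower $\ell_p$ estimate.

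(ii) Weak Hilbert spaces are reflexive and asymptotically Hilbertian, and their duals are weak Hilbert \cite[Chapters 12 and 14]{Pi2}. So $(b_n)$ and $(b_n^*)$ are weakly null, and along a common subsequence both generate $\ell_2$ spreading models. This subsequence is an $\ell_2$-pair.

(iii) Let $\Sy$ be Schlumprecht's space, for which $\varphi(m)=m/\log_2(m+1)$. By its definition, the norm of the Gowers--Maurey space dominates that of $\Sy$, which gives the second inequality in \eqref{eq:good}. The first holds along a subsequence, because the basis generates the unit vector basis of $\Sy$ as a spreading model \cite{AS}.
\end{proof}

Part (i) includes the hereditarily indecomposable space of Argyros and Deliyanni \cite{AD}. Part (ii) includes Komorowski's weak Hilbert space without an unconditional basis \cite{Ko}.

We now look for converses. A quasi-greedy basis gives only the weak-type estimate \eqref{eq:trunc}. When $\varphi(m)=m$, the following lemma upgrades it to the strong estimate required of an $\Sy$-pair.

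\begin{lemma}\label{lem:weakl1}
Let $(g_n)\subset\XX^*$ satisfy
\begin{equation}\label{eq:wl1}
t\,|\{n:|g_n(f)|\ge t\}|\le\norm f\qquad(f\in\XX,\ t>0).
\end{equation}
Then a subsequence, again denoted $(g_n)$, satisfies $\sum_{n\in A}|g_n(f)|\le3\norm f$ for all $f\in\XX$ and all Schreier sets $A$.
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to show that, for fixed $m$, every infinite set has an infinite subset all of whose $m$-element subsets satisfy the inequality. Suppose not. By Ramsey's theorem there is an infinite set $M$ such that, for each $A=\{n_1<\dots<n_m\}\subset M$, there is $f_A$ with
\[
\norm{f_A}\le1\qquad\text{and}\qquad\sum_{i=1}^m|g_{n_i}(f_A)|>3.
\]
By \eqref{eq:wl1}, $\norm{g_n}\le1$. So, shrinking $M$, we may assume that the integers $k_i=\lfloor m|g_{n_i}(f_A)|\rfloor$ and the signs of $g_{n_i}(f_A)$ do not depend on $A$. Note that $\sum_ik_i>2m$.

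Color each set $D=\{d_1<\dots<d_{m+1}\}\subset M$ by the set of those $j$ for which $|g_{d_j}(f_{D\setminus\{d_j\}})|\ge1/(2m)$. Shrink $M$ again so that the color is constant. If some $j$ belonged to this color, we could fix the other $m$ elements so as to leave more than $2m$ choices for $d_j$, contradicting \eqref{eq:wl1}. Hence
\[
|g_n(f_A)|<\frac1{2m}\qquad(A\subset M,\ |A|=m,\ n\in M\setminus A).
\]

Choose successive subsets $B_1,\dots,B_m$ of $M$ with $|B_i|=\max\{k_i,1\}$. Let $f$ be the average of the vectors $f_A$ over all sets $A$ having exactly one element in each $B_i$. If $k_i\ge1$ and $n\in B_i$, then a proportion $1/k_i$ of these sets contain $n$, so
\[
|g_n(f)|\ge\frac1{k_i}\cdot\frac{k_i}m-\frac1{2m}=\frac1{2m}.
\]
Since $\norm f\le1$, \eqref{eq:wl1} gives $\sum_ik_i\le2m$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:l1}
For a Banach space $\XX$, the following are equivalent.
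\begin{enumerate}[\rm(a)]
\item $\XX$ has an almost greedy Schauder basis with fundamental function $m$.
\item $\XX$ has a quasi-greedy Schauder basis for which there is an infinite set $M$ with $\norm{\Ind_A}\gtrsim|A|$ for all finite $A\subset M$.
\item $\XX$ has a Schauder basis $\BB$ such that $\overline{\langle\BB^*\rangle}$ has a $c_0$ spreading model.
\end{enumerate}
If $\XX$ has a shrinking basis, they are also equivalent to the following.
\begin{enumerate}[\rm(a),start=4]
\item $\XX$ has a quasi-greedy Markushevich basis with a set $M$ as in {\rm(b)}.
\item $\XX^*$ has a $c_0$ spreading model.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (d).

Let $\XB$ be as in (b) or (d). By \eqref{eq:trunc}, a positive multiple of $(x_n^*)_{n\in M}$ satisfies \eqref{eq:wl1}. Lemma~\ref{lem:weakl1} gives a subsequence with an upper $c_0$ estimate on Schreier sets, and evaluation at the vectors $x_n$ gives the lower estimate. Thus (b) implies (c), and (d) implies (e). If there is a shrinking basis, (e) implies (c).

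Finally, let $(e_n^*)\subset\overline{\langle\BB^*\rangle}$ generate a $c_0$ spreading model. Choose a bounded sequence $(e_n)$ with $e_n^*(e_n)=1$. Then $(e_n,e_n^*)$ is an $\ell_1$-pair, and Theorem~\ref{thm:main} gives (a).
\end{proof}

For one classical family of spaces, this answers the existence question with no restriction on the fundamental function.

\begin{corollary}
A Banach space with the Dunford--Pettis property has an almost greedy Schauder basis if and only if it is isomorphic to $c_0$ or satisfies Theorem~\ref{thm:l1}{\rm(c)}.
\end{corollary}
\begin{proof}
Only necessity needs proof. Let $\XB$ be almost greedy, and consider the subadditive function $\phi(m)=\sup_{|A|\le m}\norm{\Ind_A}$. If $\phi$ is bounded, $\XB$ is equivalent to the unit vector basis of $c_0$. If $\phi(m)\gtrsim m$, Theorem~\ref{thm:l1} applies. Otherwise, $\phi(m)\to\infty$ and $\phi(m)/m\to0$. By \eqref{eq:trunc} and democracy, the $j$-th largest coefficient of $f$ has modulus at most $C\norm f/\phi(j)$. So, for $|A|=m$,
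\[
\Big\Vert\sum_{n\in A}\pm x_n\Big\Vert\le2\phi(m)=o(m),\qquad
\Big\Vert\sum_{n\in A}\pm x_n^*\Big\Vert\le C\sum_{j\le m}\frac1{\phi(j)}=o(m).
\]
Hence both $\XB$ and $\XB^*$ are weakly null. This contradicts the Dunford--Pettis property.
\end{proof}

Definition~\ref{def:pair} requires the same functionals to work for all Schreier sets. In superreflexive spaces, it is enough to have an unrelated projection for each set. To prove this we use the following theorem of Pisier \cite{Pi1}. If $\VV$ has nontrivial type, there is $C_\VV$ such that
\begin{equation}\label{eq:pisier}
\Big\Vert\sum_{i=1}^m(I-E_i)\prod_{j\ne i}E_j\Big\Vert\le C_\VV
\end{equation}
for every $m$ and all commuting norm-one projections $E_1,\dots,E_m$ on $\VV$.

\begin{lemma}\label{lem:local}
Let $\XX$ be superreflexive, and let $(e_n)\subset\XX$ generate an $\Sy$ spreading model. Suppose that the spaces $\langle e_n:n\in A\rangle$, with $A$ a Schreier set, are uniformly complemented in $\XX$. Then a subsequence of $(e_n)$ is the first component of an $\Sy$-pair.
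\end{lemma}
\begin{proof}
Fix a free ultrafilter $\UU$ on $\NN$. For a superreflexive space $\VV$ we have $(\VV_\UU)^*=(\VV^*)_\UU$. Let $E_\VV$ be the norm-one projection on $\VV_\UU$ that replaces a sequence with the constant sequence at its weak limit along $\UU$. Its adjoint is $E_{\VV^*}$, and it commutes with the ultrapower of every operator on $\VV$.

Put $\VV_0=\VV$ and $\VV_m=(\VV_{m-1})_\UU$. A bounded family $v(n_1,\dots,n_m)$ in $\VV$ defines an element of $\VV_m$, whose norm is $\lim_{n_1,\UU}\cdots\lim_{n_m,\UU}\norm{v(n_1,\dots,n_m)}$. For $y\in\VV_\UU$, let $y^{[i]}\in\VV_m$ be given by the family $y(n_i)$.

Define projections $E_1,\dots,E_m$ on $\VV_m$ inductively: $E_1=E_{\VV_{m-1}}$, and $E_2,\dots,E_m$ are the ultrapowers of the $m-1$ projections already defined on $\VV_{m-1}$. They have norm one and commute, and their adjoints are the corresponding projections on $(\VV^*)_m$. By induction, $\prod_{j\ne i}E_j$ has range $\{y^{[i]}:y\in\VV_\UU\}$, and $E_iy^{[i]}=(E_\VV y)^{[i]}$. Consequently,
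\[
\Delta_i=(I-E_i)\prod_{j\ne i}E_j
\]
is a projection onto $\{y^{[i]}:y\in\ker E_\VV\}$.

Now take $\VV=\XX^*$. The $\ell_2$-sum of the spaces $\VV_m$ has nontrivial type, so \eqref{eq:pisier} bounds $\norm{\sum_i\Delta_i}$ independently of $m$. For $J\subset\{1,\dots,m\}$ we have $\sum_{i\in J}\Delta_i=(\prod_{j\notin J}E_j)\sum_i\Delta_i$. Hence $\norm{\sum_i\varepsilon_i\Delta_i}\le C$ for all choices of signs.

By hypothesis, for each Schreier set $A=\{n_1<\dots<n_m\}$ there are $\gamma_i^A\in\XX^*$ with
\[
\gamma_i^A(e_{n_i})=1\qquad\text{and}\qquad\Big\Vert\sum_ia_i\gamma_i^A\Big\Vert\le C\norm a_{\Sy^*}.
\]
Extend these families by zero to all other $m$-tuples. They define elements $\gamma_i\in\VV_m$ that satisfy the same estimate. Moreover, $\gamma_i(e^{[i]})=1$, where $e=(e_n)\in\XX_\UU$. Since $\Sy\ne\ell_1$, the sequence $(e_n)$ is weakly null, so $\Delta_i^*e^{[i]}=e^{[i]}$. Thus $\Delta_i\gamma_i=g_{m,i}^{[i]}$ for some $g_{m,i}\in\VV_\UU$ with $g_{m,i}(e)=1$. Averaging over signs, we obtain
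\[
\Big\Vert\sum_ia_ig_{m,i}^{[i]}\Big\Vert=\Big\Vert\mathbb E_\varepsilon\Big(\sum_l\varepsilon_l\Delta_l\Big)\Big(\sum_i\varepsilon_ia_i\gamma_i\Big)\Big\Vert\le C\norm a_{\Sy^*}.
\]

Write $N(y_1,\dots,y_r)=\Vert\sum_ly_l^{[l]}\Vert$. This is a continuous seminorm on $(\VV_\UU)^r$, hence weakly lower semicontinuous, and inserting zeros does not change its value. For $i_1<\dots<i_r\le m$, subsymmetry gives
\[
N(a_1g_{m,i_1},\dots,a_rg_{m,i_r})\le C\norm{(a_1,\dots,a_r)}_{\Sy^*}.
\]
In the reflexive space $\VV_\UU$, take the weak limits $g_i=\lim_{m,\UU}g_{m,i}$ and $g=\lim_{i,\UU}g_i$. Passing to the limit first in $m$ and then in $i_r,\dots,i_1$, we get $g(e)=1$ and
\[
\lim_{n_1,\UU}\cdots\lim_{n_r,\UU}\Big\Vert\sum_{l=1}^ra_lg(n_l)\Big\Vert\le C\norm{(a_1,\dots,a_r)}_{\Sy^*}\qquad(r\in\NN).
\]

By compactness, the set of $r$-tuples for which the inequality holds without the limits, for all $a$ and with constant $C+1$, belongs to the $r$-fold product of $\UU$. We can therefore choose $k_1<k_2<\cdots$ inductively so that $g(k_n)(e_{k_n})\ge1/2$ and, for each $r$, this set contains every increasing $r$-tuple from $\{k_n:n\ge r\}$. Each step imposes only finitely many conditions, all satisfied on a member of $\UU$. Dividing $g(k_n)$ by $g(k_n)(e_{k_n})$ gives the required functionals.
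\end{proof}

We finish the section with the characterization for the Hilbertian fundamental function.

\begin{theorem}\label{thm:l2}
Let $\XX$ be a superreflexive space with a Schauder basis. If $\XX$ contains a sequence as in Lemma~\ref{lem:local}, then it has an almost greedy Schauder basis with fundamental function $\varphi$. If $\XX$ has type $2$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\XX$ has an almost greedy Schauder basis with fundamental function $\sqrt m$.
\item $\XX$ has a quasi-greedy Markushevich basis for which there is an infinite set $M$ with $\norm{\Ind_A}\gtrsim\sqrt{|A|}$ for all finite $A\subset M$.
\item $\XX$ has an $\ell_2$ spreading model.
\end{enumerate}
\end{theorem}
\begin{proof}
Superreflexivity excludes $\Sy=c_0$, so the first assertion follows from Lemma~\ref{lem:local} and Theorem~\ref{thm:main}. By Maurey's extension theorem \cite{Ma}, uniformly Euclidean subspaces of a type $2$ space are uniformly complemented. Thus (c) implies (a). Clearly (a) implies (b).

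Assume (b). The basis is weakly null by reflexivity, so a subsequence of $(x_n)_{n\in M}$ generates an $\Sy$ spreading model. Here $\Sy$ has type $2$ and $\varphi(m)\gtrsim\sqrt m$. Type $2$ and unconditionality give $\norm a_\Sy\lesssim\norm a_2$. Conversely, let $a$ be supported in $\{1,\dots,m\}$, and let $a^{(1)},\dots,a^{(m)}$ be its cyclic shifts. Each of them has norm at most $2\norm a_\Sy$. By Khintchine's inequality and type $2$,
\[
\norm a_2\,\varphi(m)=\Big\Vert\Big(\sum_k|a^{(k)}|^2\Big)^{1/2}\Big\Vert_\Sy\lesssim\mathbb E_\varepsilon\Big\Vert\sum_k\varepsilon_ka^{(k)}\Big\Vert_\Sy\lesssim\sqrt m\norm a_\Sy .
\]
Hence $\Sy=\ell_2$, and (c) holds.
\end{proof}

\section{Duality and the limits of the existence theorem}\label{sec:dual}
The exclusion of $c_0$ makes Theorem~\ref{thm:main} asymmetric with respect to duality. We now show that the asymmetry is real, using the twisted sums of Kalton and Peck \cite{KP}.

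Let $\LL$ be either $\ell_2$ or Tsirelson's original space $T^*$. We need the following properties.
\begin{enumerate}[\rm(L1)]
\item $\LL$ is reflexive, and its unit vectors $(d_i)$ form a normalized $1$-unconditional basis.
\item $\LL$ is $2$-convex, that is, $\Vert(\sum_k|x_k|^2)^{1/2}\Vert\lesssim(\sum_k\norm{x_k}^2)^{1/2}$.
\item If $(I_n)$ are successive intervals and $v_n,w_n$ are norm-one vectors supported in $I_n$, then $(v_n)$ and $(w_n)$ are equivalent.
\end{enumerate}
For $T^*$, property (L2) holds because $T$ satisfies a lower $p$-estimate for every $p>1$ \cite[Chapter V]{CS}, and is therefore $2$-concave \cite[Theorem 1.f.7]{LT2}. Property (L3) follows by duality from the blocking principle of \cite{CJT}. This principle says that a normalized sequence in $T$ supported in successive intervals is equivalent, with an absolute constant, to any sequence of unit vectors chosen one from each interval. We also recall that the basis of $T^*$ generates a $c_0$ spreading model.

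For finitely supported $x$ and $y$, put
\[
\Omega x=x\log\frac{|x|}{\norm x_\LL}\qquad\text{and}\qquad q(y,x)=\norm x_\LL+\norm{y-\Omega x}_\LL.
\]
Operations are coordinatewise, with $0\log0=0$ and $\Omega0=0$. Both $\Omega$ and $q$ are homogeneous. Since $T^*$ has trivial type, the local convexity of $q$ needs an argument; ours is in the spirit of \cite{ACK}.

\begin{lemma}\label{lem:twist}
The function $q$ is equivalent to a norm. The completion $\ZZ(\LL)$ is reflexive and contains an isomorphic copy of $\LL$. The spaces $\langle(d_i,0),(0,d_i)\rangle$ form an unconditional decomposition of $\ZZ(\LL)$. In particular, $\ZZ(\LL)$ has a Schauder basis.
\end{lemma}
\begin{proof}
For scalars, let $\rho(y,x)=(x^2+(y-x\log|x|)^2)^{1/2}$. Consider a convex combination $(y,x)=\sum_k\theta_k(y_k,x_k)$ of scalar pairs, and put $s^2=\sum_k\theta_kx_k^2$, so that $|x|\le s$. If $s>0$, the inequality $|t\log|t||\le1+t^2$ gives
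\[
\Big|\sum_k\theta_kx_k\log|x_k|-x\log|x|\Big|=\Big|\sum_k\theta_kx_k\log\frac{|x_k|}s-x\log\frac{|x|}s\Big|\le3s,
\]
where the last term was bounded by $s$ using $|x|\le s$. For $s=0$ the left-hand side vanishes. It follows that
\begin{equation}\label{eq:rho}
\rho(y,x)^2\le19\sum_k\theta_k\,\rho(y_k,x_k)^2 .
\end{equation}

For sequences, $\norm{\Omega x-x\log|x|}_\LL=\norm x_\LL\,|\log\norm x_\LL|$. So $q$ is bounded on a set of pairs if and only if $\norm{\rho(\cdot)}_\LL$ is bounded on it. By \eqref{eq:rho} and (L2), $q$ is bounded on the convex hull of $\{q\le1\}$. Hence $q$ is equivalent to the gauge of this hull, which is a norm.

Restricting both components to a set of coordinates does not increase $\norm{\rho(\cdot)}_\LL$. This gives the unconditional decomposition. Since $q(ad_i,bd_i)=|a|+|b|$, the vectors $(d_i,0),(0,d_i)$ form a Schauder basis. Finally, $q(y,0)=\norm y_\LL$ and $\inf_yq(y,x)=\norm x_\LL$. So $\ZZ(\LL)$ has a subspace isomorphic to $\LL$ with quotient isomorphic to $\LL$, and it is therefore reflexive.
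\end{proof}

The logarithmic twist is incompatible with \eqref{eq:trunc}, whichever basis we try.

\begin{proposition}\label{prop:none}
The space $\ZZ(\LL)$ has no quasi-greedy Markushevich basis.
\end{proposition}
\begin{proof}
Suppose that $(z_n)$ is one, with dual system $(z_n^*)$. By reflexivity, both sequences are weakly null. Estimate \eqref{eq:trunc} holds for all finite sets, so it remains valid when we pass to subsequences. We do so without changing the notation.

For a finitely supported norm-one vector $v\in\LL$, write $\hat v=(\Omega v,v)$ and $\check v=(v,0)$. Then $q(\hat v)=q(\check v)=1$. Every pair $z$ supported in an interval $I$ has the form $a\hat v+b\check w$, where $v$ and $w$ are norm-one vectors supported in $I$, $a,b\ge0$, and $a+b=q(z)$. By a gliding hump argument, followed by a subsequence along which $a$ and $b$ converge quickly, we may assume that
\begin{equation}\label{eq:zn}
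z_n=a\hat v_n+b\check w_n+r_n,\qquad\sum_n\norm{r_n}<\infty.
\end{equation}
Here $a,b\ge0$ are constants with $a+b>0$, and $v_n,w_n$ are norm-one vectors supported in successive intervals $I_n$.

Each of $(\hat v_n)$, $(\check v_n)$, $(\hat w_n)$ and $(\check w_n)$ is a bounded block sequence, hence weakly null. So we may also assume that, whenever $(y_n)$ is one of these four sequences,
\[
|z_n^*(y_k)|\le2^{-n-k}\quad(n\ne k)\qquad\text{and}\qquad\alpha(y):=\lim_nz_n^*(y_n)\ \text{ exists}.
\]
As $z_n^*(z_n)=1$, \eqref{eq:zn} gives
\begin{equation}\label{eq:one}
a\,\alpha(\hat v)+b\,\alpha(\check w)=1.
\end{equation}

Let $(u_n)$ be either $(v_n)$ or $(w_n)$, and fix a large number $R$. Since $\LL$ does not contain $c_0$, for each $N$ there is an interval $A$ starting at $N$ such that $U=\sum_{n\in A}u_n$ has norm $\lambda\in[R,R+1]$. The supports are disjoint, so $\Omega U=\sum_{n\in A}\Omega u_n-(\log\lambda)U$. Thus
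\[
f:=\sum_{n\in A}\big(\hat u_n-(\log\lambda)\check u_n\big)=(\Omega U,U)\qquad\text{satisfies}\qquad q(f)=\lambda.
\]
Moreover, as $N\to\infty$,
\begin{equation}\label{eq:coef}
z_n^*(f)=\alpha(\hat u)-\alpha(\check u)\log\lambda+o(1)\qquad\text{uniformly in }n\in A.
\end{equation}

Next, we bound $\norm{\sum_{n\in A}z_n}$ from below. Let $V=\sum_{n\in A}v_n$, $W=\sum_{n\in A}w_n$ and $\mu=\norm V_\LL$. By (L3), $\mu\approx\norm W_\LL\approx R$, with constants independent of $R$ and $N$. The same formula for $\Omega$ gives
\[
q\Big(\sum_{n\in A}(a\hat v_n+b\check w_n)\Big)=a\mu+\norm{a(\log\mu)V+bW}_\LL .
\]
By \eqref{eq:zn}, for all large $R$ we get
\[
\Big\Vert\sum_{n\in A}z_n\Big\Vert\gtrsim\begin{cases}R\log R&\text{if }a>0,\\ R&\text{if }a=0.\end{cases}
\]

Apply \eqref{eq:trunc} to $f$ and $A$, use \eqref{eq:coef}, and let $N\to\infty$ along a subsequence on which $\lambda$ converges to some $\lambda_R\in[R,R+1]$. We obtain
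\[
|\alpha(\hat u)-\alpha(\check u)\log\lambda_R|\le\begin{cases}C/\log R&\text{if }a>0,\\ C&\text{if }a=0,\end{cases}
\]
with $C$ independent of $R$. Letting $R\to\infty$, we conclude that $\alpha(\check u)=0$ in both cases, and that $\alpha(\hat u)=0$ if $a>0$. This holds for both choices of $(u_n)$, which contradicts \eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:dual}
There is a reflexive Banach space $\XX$ with an almost greedy Schauder basis such that $\XX^*$ has no quasi-greedy Markushevich basis.
\end{theorem}
\begin{proof}
Let $\XX=\ZZ(T^*)^*$. By Lemma~\ref{lem:twist}, $\XX$ is reflexive and has a Schauder basis, which is necessarily shrinking. Its dual $\ZZ(T^*)$ contains $T^*$, so it has a $c_0$ spreading model. By Theorem~\ref{thm:l1}, $\XX$ has an almost greedy Schauder basis with fundamental function $m$. By Proposition~\ref{prop:none}, $\XX^*$ has no quasi-greedy Markushevich basis.
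\end{proof}

\begin{remark}
These examples also show that two of our hypotheses cannot be dropped. The vectors $(d_i,0)$ in $\ZZ(T^*)$, together with their coefficient functionals, form a $c_0$-pair. So Theorem~\ref{thm:main} fails for $\Sy=c_0$, even among reflexive spaces. The Kalton--Peck space $\ZZ(\ell_2)$ is superreflexive, has a Schauder basis and contains $\ell_2$. So a spreading model alone is not enough, and type $2$ cannot be omitted from Theorem~\ref{thm:l2}.
\end{remark}

Two questions are not settled here. We have not characterized the existence of almost greedy bases with an arbitrary fundamental function, and we do not claim that an $\Sy$-pair is necessary outside the settings of Theorems~\ref{thm:l1} and~\ref{thm:l2}. Also, by \cite{DKKT}, the space in Theorem~\ref{thm:dual} cannot be taken superreflexive. We do not know whether a superreflexive space can have a quasi-greedy basis while its dual has none.

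\end{document}
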